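# A short proof that sticky sets minimize the quasi-Assouad dimension of $(1,2t)$-Furstenberg sets in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craig proved that a lower bound for the quasi-Assouad dimension of sticky $(1,2t)$-Furstenberg sets in $\mathbb R^3$ extends to all $(1,2t)$-Furstenberg sets. We give a short, self-contained proof of this theorem and of its discretized form, for all $0<t\le1$. The sticky set is a single blow-up of the given set, taken at a point of differentiability of two branching functions. The only incidence estimate used is Córdoba's $L^2$ argument.

## 1. Introduction

### The theorem

Fix $0<t\le1$. We write $|X|$ for Lebesgue measure, $N(X,r)$ for the number of grid cubes of side $r$ meeting $X$, and $B_R$ for a ball of radius $R$. A $\delta$-tube is the $\delta$-neighbourhood of a unit segment, and all tubes lie in a fixed bounded region. The following definitions are those of [Cr]; the first comes from Wang and Wu [WW].

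- A family $\mathbb T$ of $\delta$-tubes is **$t$-Frostman with error $C$** if every convex set $W$ contains at most $C|W|^t\,\#\mathbb T$ of its tubes.
- It is **sticky with error $C$** if for each $\rho_0\in[\delta,1]$ there is $\rho\in[\rho_0,C\rho_0]$ with the following property. Every tube of $\mathbb T$ lies in a $\rho$-tube $T_\rho$ such that $\mathbb T[T_\rho]=\{T\in\mathbb T:T\subset2T_\rho\}$ satisfies
$$\#\{T\in\mathbb T[T_\rho]:T\subset2W\}\le C(|W|/|T_\rho|)^t\,\#\mathbb T[T_\rho]\quad\text{for all convex }W\subset2T_\rho .$$
- Parametrize the lines $z\mapsto(a+cz,b+dz,z)$ by $(a,b,c,d)\in(-1,1)^4$. A compact set $E\subset[0,1]^3$ is a **$(1,2t)$-Furstenberg set** if it contains a unit segment of $\nu$-almost every line, for some probability measure $\nu$ with $\nu(W)\le C|W|^{t/2}$ for all convex $W\subset(-1,1)^4$.
- A set $X$ has **upper spectrum at least $\alpha$ at $(\eta,\delta)$** if $N(X\cap B_R,r)\ge(R/r)^\alpha$ for some $r$ and $B_R$ with $\delta\le r\le\delta^\eta R$ and $R\le1$.

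The quasi-Assouad dimension $\dim_{qA}E$ is the infimum of those $\alpha$ for which, for every $\eta\in(0,1)$, we have $N(E\cap B_R,r)\le C_\eta(R/r)^\alpha$ whenever $r^{1-\eta}\le R\le1$.

**Theorem 1** (Craig). *Let $\sigma>0$ and assume:*

> **(S)** *For every $\varepsilon>0$ there are $\eta,\delta_0>0$ such that, for $\delta<\delta_0$, the union of any family of $\delta$-tubes that is sticky with error $\delta^{-\eta}$ has upper spectrum at least $\sigma-\varepsilon$ at $(\eta,\delta)$.*

*Then:*

*(a) Every $(1,2t)$-Furstenberg set $E$ has $\dim_{qA}E\ge\sigma$.*

*(b) Statement (S) remains true with "sticky" replaced by "$t$-Frostman".*

Parts (a) and (b) are Theorems 1 and 2 of [Cr]. As in [Cr, §3], the exponent separating $r$ from $R$ in the hypothesis is understood to be independent of $\delta$. Otherwise the hypothesis would hold for every $\sigma$.

### Previous proofs

For $t=1$, the reduction to sticky sets is due to Wang and Zahl [WZ2]. Craig extends their scheme to $t<1$. He proves a four-way multiscale decomposition, applies it to a doubly extremal counterexample, and treats the case of concentration in flat prisms by induction on scales. When $t<1$ the tubes occupy only a fractal part of each prism. Handling this is the main difficulty in [Cr], and takes up §8 and most of §9 there.

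Theorem 1 also follows from the solution of the Kakeya conjecture in $\mathbb R^3$. By [WZ3, Corollary 1.10], a $t$-Frostman family with error $C$ has union of volume $\gtrsim_\varepsilon C^{-1}\delta^{2-2t+\varepsilon}$, which is sharp. That route needs the sticky Kakeya theorem [WZ1, WZ2] and a much harder reduction to the sticky case, given in [WZ3] and streamlined in [GWZ].

### What is new

Our contribution is the proof, which uses none of these results. It needs no extremal counterexample, no multiscale case analysis, and no estimate for fractal subsets of prisms.

The main new step is to choose a range of scales in which the lines through a typical point branch at every scale. Suppose that in this range the lines concentrate in a few thin slabs. A line spends very little of its length crossing a few thin slabs, so two lines that meet must almost always lie near the same slab. Branching then produces a planar hairbrush, and this fills a plank outright, whatever the value of $t$. So only full planks have to be excluded.

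We exclude them in §4 using the plank-growing idea of [WZ2, §4], carried out with one random pair of intersecting planks. The other borrowed ideas are Córdoba's $L^2$ argument [Co], Wolff's hairbrush [Wo], uniform sets and their branching functions (see [KS]), and blowing up to gain self-similarity (see [Fu]). Everything needed beyond basic real analysis and convexity is proved below.

## 2. Set-up

### Lines and planks

From now on a *line* is an affine map $\ell=(\ell_1,\ell_2):[0,1]\to\mathbb R^2$. We identify it with its graph $\{(\ell(z),z)\}$ and with the point $(\ell(0),\ell(1))\in\mathbb R^4$. We use sup norms, so $|\ell-\ell'|=\max_z|\ell(z)-\ell'(z)|$.

An *$r$-cube* is a dyadic cube of side $r$ in $[0,1)^4$. A *$\delta$-set* is a nonempty set of lines in $[0,1)^4$ with at most one line in each $\delta$-cube. For such a set $L$, put
$$E_r(L)=\{(x,y,z):0\le z\le1,\ |(x,y)-\ell(z)|\le r\text{ for some }\ell\in L\}.$$

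A *plane* is a graph $y=g(x,z)$ with $g$ affine and $|\partial_xg|\le1$, or the same with $x$ and $y$ exchanged. We write all formulas for the first kind. Put
$$d(\ell,g)=\max_{0\le z\le1}|\ell_2(z)-g(\ell_1(z),z)|.$$
Then $d(\ell',g)\le d(\ell,g)+2|\ell-\ell'|$. For $a\le b$, an *$(a,b)$-plank* is a set of lines of the form
$$\{\ell:d(\ell,g)\le a,\ |\ell-\ell^0|\le b\}.$$

### Thin sets and regular sets

Let $-1<s\le2$ and $K\ge1$. A $\delta$-set $L$ is **$(s,K)$-thin** if
$$|E_r(L)\cap B|\le K(r/R)^{2-s}|B|$$
whenever $r\ge\delta$, $R\le1$, and $B$ is a convex body containing a ball of radius $R$. Up to a constant factor in $K$, this is equivalent to
$$N(U\cap B_R,r)\le K(R/r)^{1+s}\qquad(\delta\le r\le R\le1),\tag{1}$$
where $U$ is the union of the lines, or its $\delta$-neighbourhood. Indeed, when $B$ is a ball this is the usual comparison of volumes with covering numbers, and a general $B$ is covered by $O(|B|/R^3)$ balls of radius $R$.

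A $\Delta$-set $\Lambda$ is **$K$-regular** if there is $\beta\in[2t,4]$ such that, for $\Delta\le a\le b\le1$:

- **(R1)** every $b$-cube meeting $\Lambda$ contains at least $K^{-1}(b/\Delta)^\beta$ of its lines;
- **(R2)** every $(a,b)$-plank contains at most $K(a/b)^t(b/\Delta)^\beta$ of its lines.

Regular sets give sticky families of tubes (Lemma 7).

### The blow-up theorem

We let $\delta=2^{-n}$ run through a sequence tending to $0$, and pass to subsequences freely. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\delta$. The notation $A\lessapprox B$ means $A\le\delta^{-o(1)}B$, uniformly in the lines, points and scales involved. The two-sided versions are $\sim$ and $\approx$.

**Theorem 2.** *Let $-1<s<2t$. Let $L=L_\delta$ be a sequence of $\delta$-sets, with normalized counting measures $\mu$, such that:*

- **(F)** *$\mu(P)\lessapprox(ab)^t$ for every $(a,b)$-plank $P$ with $a\ge\delta$;*
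- **(T)** *$L$ is $(s,K)$-thin with $K\lessapprox1$.*

*Then for every $\eta>0$ there are $\Delta$-sets, with $\Delta$ arbitrarily small, that are both $\Delta^{-\eta}$-regular and $(s,\Delta^{-\eta})$-thin.*

We prove this in §§3–5, where we assume its hypotheses and write $E_r=E_r(L)$. Section 6 translates it into Theorem 1.

### Uniform sets

The *branching function* of a $\delta$-set $X$ is defined by $f_X(i/n)=\frac1n\log_2N(X,2^{-i})$ and linear interpolation. It is nondecreasing and $4$-Lipschitz on $[0,1]$, with $f_X(0)=0$. Call $X$ *uniform* if, for each dyadic $r\in[\delta,1]$, every $r$-cube meeting $X$ contains $\approx\#X/N(X,r)$ of its lines.

**Lemma 3.** *Every $\delta$-set has a uniform subset of proportion $\gtrapprox1$. The branching functions of $\delta$-sets can be sorted into $\lessapprox1$ classes, each of diameter $o(1)$ in the sup norm.*

*Proof.* Let $k=\lceil\sqrt n\,\rceil$ and consider the levels $1,2^{-k},2^{-2k},\dots,\delta$. Working from fine to coarse, sort the occupied cubes of each level by the dyadic size of their number of occupied children, and keep the class containing the most lines. This retains a proportion at least $(4k+1)^{-k}$ of the lines. Any two occupied dyadic cubes of equal size now contain the same number of lines, up to a factor $2^{O(k)}$.

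For the second claim, sort by the integer parts of $\log_2N(X,r)$ at these levels. There are at most $(4n+1)^{k+1}$ classes. ∎

## 3. One $L^2$ lemma

Let $D$ be an interval or a parallelogram. For an affine function $G$, write $\|G\|=\max_D|G|$. Then for $\xi>0$,
$$|\{p\in D:|G(p)|\le\xi\}|\lesssim\frac{\xi}{\xi+\|G\|}\,|D|.\tag{2}$$
Indeed, if the set is nonempty and $\xi\le\|G\|/2$, then $G$ varies by $\gtrsim\|G\|$ along an edge of $D$, and we integrate in that direction.

**Lemma 4.** *Let $\delta\le\theta\le\phi\lesssim1$, let $G$ be affine, and let $A\subset D$ have $|A|\gtrapprox|D|$. For each $p\in A$, suppose we are given an affine function $G_p$ and a set $S_p\subset\{(q,\xi)\in D\times\mathbb R:|\xi-G_p(q)|\le\theta\}$, with*
$$|G_p(p)-G(p)|\lesssim\theta,\qquad\theta+\|G_p-G\|\gtrsim\phi,\qquad|S_p|\gtrapprox\theta|D|.$$
*Then $\bigl|\bigcup_pS_p\bigr|\gtrapprox\phi|D|$.*

In our applications $(G_p,S_p)$ takes finitely many values and is chosen measurably in $p$.

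*Proof.* After rescaling and shearing, we may assume $|D|=1$ and $G=0$. By (2) and the bound $|G_{p'}(p')|\lesssim\theta$,
$$|S_p\cap S_{p'}|\lesssim\frac{\theta^2}{\theta+\|G_p-G_{p'}\|}\lesssim\frac{\theta^2}{\theta+|G_p(p')|}.$$
By (2) again, $|\{|G_p|\le\xi\}|\lesssim\xi/\phi$ for $\xi\ge\theta$. Summing over dyadic $\xi$ gives $\int_A|S_p\cap S_{p'}|\,dp'\lessapprox\theta^2/\phi$.

So the function $\int_A1_{S_p}\,dp$ has integral $\gtrapprox\theta$ and squared $L^2$ norm $\lessapprox\theta^2/\phi$. Apply Cauchy–Schwarz. ∎

For a line $\ell$ and a plane $g$, define
$$Y(\ell,g,a,b)=\{(x,z):0\le z\le1,\ |x-\ell_1(z)|\le b,\ (x,g(x,z),z)\in E_a\}.$$
We say that $L$ **has full $(a,b)$-planks** if, for a set of lines $\ell\in L$ of measure $\gtrapprox1$, there are planes $g_\ell$ with
$$d(\ell,g_\ell)\le a\qquad\text{and}\qquad|Y(\ell,g_\ell,a,b)|\gtrapprox b.$$

**Corollary 5** (planar hairbrush). *Let $\delta\le b\le u\le2$ and $a\le u/8$, and let planes $g_\ell$ with $d(\ell,g_\ell)\le a$ be assigned to some lines $\ell\in L$. Suppose that, for a set of pairs $(\ell,z)$ of $\mu\times dz$ measure $\gtrapprox1$, there is $\ell'\in L$ with*
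$$\frac u2<|\ell-\ell'|\le u,\qquad|\ell_1(z)-\ell_1'(z)|\le2b,\qquad d(\ell',g_\ell)\le a,\qquad|Y(\ell',g_\ell,a,b)|\gtrapprox b.$$
*Then $L$ has full $(a,2u)$-planks.*

*Proof.* By Fubini, for a set of lines $\ell$ of measure $\gtrapprox1$, the admissible heights $z$ have measure $\gtrapprox1$. Fix such a line. Since $\ell$ and $\ell'$ are both within $a$ of $g_\ell$,
$$\|\ell_1-\ell_1'\|\ge|\ell-\ell'|-2a\ge u/4.$$
Apply Lemma 4 with $D=[0,1]$, $\theta=b$, $\phi=u$, $G=\ell_1$, $G_z=\ell_1'$ and $S_z=Y(\ell',g_\ell,a,b)$. The union of the sets $S_z$ has area $\gtrapprox u$ and lies in $Y(\ell,g_\ell,a,2u)$. ∎

## 4. There are no full planks

**Proposition 6.** *Let $c>0$. There is no subsequence along which $L$ has full $(a,b)$-planks with $a\ge\delta$, $b\le4$ and $a/b\lessapprox\delta^c$.*

*Proof.* Suppose there is. Put $c'=c(2t-s)/(2t)>0$. We will find full $(a',b')$-planks with
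$$a'\ge a,\qquad a'/b'\approx a/b,\qquad\delta^{-c'}b\lessapprox b'\le4.\tag{3}$$
Since $b\ge\delta$, repeating this $\lfloor1/c'\rfloor+1$ times gives a contradiction.

**A random pair of intersecting planks.** Let $L'$ be the set of lines in the definition of full planks. After discarding at most half of them, and exchanging $x$ and $y$ if necessary, all the planes $g_\ell$ are of the first kind. Their gradients are bounded, because $d(\ell,g_\ell)\le1$. Put $Y_\ell=Y(\ell,g_\ell,a,b)$ and
$$Z_\ell=\{(x,y,z):(x,z)\in Y_\ell,\ |y-g_\ell(x,z)|\le a\}\subset E_{2a}.$$

The set $\{(\ell,w):\ell\in L',\ w\in Z_\ell\}$ has $\mu\times dw$ measure $\approx ab$. Choose $(\ell,w)$ uniformly from it. Then choose $\ell'$ uniformly from $L(w)=\{\ell'\in L':w\in Z_{\ell'}\}$. The pair $(\ell',w)$ has the same distribution as $(\ell,w)$. Define:

- $u$, the least of $b,2b,4b,\dots$ with $|\ell-\ell'|\le u$;
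- $J$, the dyadic interval of length $b/u$ containing the height of $w$;
- $D=\{(x,z):z\in J,\ |x-\ell_1(z)|\le5b\}$;
- $v$, the least of $a,2a,4a,\dots$ with $|g_\ell-g_{\ell'}|\le v$ on $D$.

At the height of $w$ we have $|\ell_1-\ell_1'|\le2b$ and $|\ell_2-\ell_2'|\le6b$. Over $J$ these differences change by at most $2u|J|=2b$. Hence
$$Y_{\ell'}\cap\{z\in J\}\subset D\qquad\text{and}\qquad v\lesssim b\lesssim|J|.$$

There are $\lessapprox1$ possible values of $(u,v)$. Fix one that has probability $\gtrapprox1$; this also fixes $|J|$. For any $\lambda>0$, each of the events
$$\mu(L(w))<\lambda ab/|E_{2a}|,\qquad|Z_{\ell'}\cap\{z\in J\}|<\lambda ab|J|$$
has probability $\lessapprox\lambda$. So there is an event $\Omega$ of probability $\gtrapprox1$ on which $u$ and $v$ are constant and
$$\mu(L(w))\gtrapprox ab/|E_{2a}|,\qquad|Z_{\ell'}\cap\{z\in J\}|\gtrapprox a|D|.\tag{4}$$

**Step 1: the two planks are tangent.** Write $w=(x,y,z)$. The triple $(\ell,x,z)$ has density $\lessapprox1/b$ with respect to $\mu\times dx\,dz$. For each $\ell$, the parallelograms $D$ have total area $10b$. So for some $\ell$ and $J$, the points $p=(x,z)\in D$ that occur with $\ell$ in $\Omega$ form a set of area $\gtrapprox|D|$.

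For each such $p$, pick a corresponding $\ell'$. Apply Lemma 4 with $\theta=a$, $\phi=v$, $G=g_\ell$, $G_p=g_{\ell'}$ and $S_p=Z_{\ell'}\cap\{z\in J\}$. It gives $|E_{2a}\cap B|\gtrapprox|B|$, where
$$B=\{(x,y,z):(x,z)\in D,\ |y-g_\ell(x,z)|\le2v\}.$$
This convex body contains a ball of radius $\gtrsim v$. Thus (T) gives $(a/v)^{2-s}\gtrapprox1$. Since $s<2$, we conclude that $v\approx a$.

Put $a'=3uv/b$ and $b'=2u$, so that $a'\ge a$ and $a'/b'\approx a/b$. The strip $\{0\le z\le1,\ |x-\ell_1(z)|\le2u\}$ lies in the concentric $(2u/b)$-fold dilate of $D$. So throughout $\Omega$ we have $|g_\ell-g_{\ell'}|\le2uv/b$ on this strip, and therefore
$$d(\ell',g_\ell)\le a',\qquad Y_{\ell'}\subset Y(\ell',g_\ell,a',b).\tag{5}$$

**Step 2: $u$ is much larger than $b$.** By (5), on $\Omega$ the line $\ell'$ lies in an $(a',b')$-plank determined by $\ell$. Also $|E_{2a}|\lessapprox a^{2-s}$ by (T). Conditioning on $(\ell,w)$ and using (F) and (4), we get
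$$1\lessapprox\mathbb P(\Omega)\lessapprox(a'b')^t\,\frac{a^{2-s}}{ab}\approx\Bigl(\frac ub\Bigr)^{2t}(ab)^{t-1}a^{2-s}\le\Bigl(\frac ub\Bigr)^{2t}a^{2t-s}.$$
Since $a\lessapprox\delta^c$, this gives $u\gtrapprox\delta^{-c'}b$.

**Step 3: the larger planks are full.** Now $u>b$, so $u/2<|\ell-\ell'|\le u$ on $\Omega$, and in particular $u\le2$. The pair $(\ell,z)$ has density $\lessapprox1$ with respect to $\mu\times dz$. Hence the pairs $(\ell,z)$ that occur in $\Omega$ have measure $\gtrapprox1$. By (5) and Corollary 5, $L$ has full $(a',b')$-planks. This proves (3). ∎

## 5. Proof of Theorem 2

By Lemma 3 we may assume that $L$ is uniform, since (F) and (T) survive passing to a subset of proportion $\gtrapprox1$. Along a subsequence, $f_L$ converges uniformly to a nondecreasing $4$-Lipschitz function $f$. Then
$$\mu(Q)\approx\delta^{f(\tau)}\quad\text{for every occupied cube }Q\text{ of side }\approx\delta^\tau.\tag{6}$$

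Taking $a=b=\delta$ in (F) gives $f(1)\ge2t$. So the set $\Gamma=\{\tau:f'(\tau)\ge2t\}$ has positive measure. Put $\varepsilon=(2t-s)/7$. By the Lebesgue density theorem there are $0<p<q<1$ with
$$|\Gamma\cap[p,q]|\ge(1-\varepsilon)(q-p).$$

### Step 1: bushes

Choose dyadic scales $R\sim\delta^p$ and $r\sim\delta^q$. For each height $z$, partition $L$ into *bushes*. Two lines belong to the same bush if they lie in the same $R$-cube and pass through the same dyadic $r$-square at height $z$.

Consider an $R$-cube with corner $\ell^0$, and apply (T) to the tube $B=\{0\le z\le1,\ |(x,y)-\ell^0(z)|\le2R\}$. The number of bushes in this cube, averaged over $z$, is at most
$$r^{-2}|E_r\cap B|\lessapprox(R/r)^s.$$
So the average total number of bushes is $\lessapprox\delta^{-f(p)-s(q-p)}$. It follows that bushes of mass $\gtrapprox\delta^{f(p)+s(q-p)}$ account for at least half of $L\times[0,1]$.

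Using Lemma 3, replace each of these bushes by a uniform subset, and keep the class of branching functions that carries the most mass. Let $I$ be the set of pairs $(\ell,z)$ such that $\ell$ belongs to a retained bush at height $z$. Then $I$ has measure $\gtrapprox1$. Along a subsequence, the branching functions of all retained bushes converge uniformly to a single nondecreasing $4$-Lipschitz function $h$.

Each bush lies in one $R$-cube, so $h(p)=0$. Each $r$-cube has mass $\lessapprox\delta^{f(q)}$, so
$$h(q)\ge f(q)-f(p)-s(q-p)\ge\bigl(2t(1-\varepsilon)-s\bigr)(q-p)\ge5\varepsilon(q-p).$$
The complement of $\Gamma$ contributes at most $4\varepsilon(q-p)$ to $\int_p^qh'$. Hence there is $\tau_0\in(p,q)$ with
$$\beta:=f'(\tau_0)\in[2t,4]\qquad\text{and}\qquad h'(\tau_0)>0.$$

### Step 2: the scales

Fix an integer $m\ge11/\eta$. By differentiability, we can fix $\kappa>0$ so small that the points $\tau_i=\tau_0+i\kappa$ satisfy $\tau_m<q$ and
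$$h(\tau_0)<h(\tau_1)<\dots<h(\tau_m),\tag{7}$$
$$|f(\tau)-f(\tau_0)-\beta(\tau-\tau_0)|\le\kappa\qquad(\tau_0\le\tau\le\tau_m).\tag{8}$$
Choose dyadic $\rho_0\sim\delta^{\tau_0}$ and $\gamma\sim\delta^\kappa$. Put $\rho_i=\gamma^i\rho_0$ and $\Delta=\gamma^m$. Note that $\rho_m\ge r$ for small $\delta$.

### Step 3: heavy slabs are negligible

Fix $0\le i\le j\le m$ and put $M=\gamma^3\rho_i/\rho_j$. In each occupied $\rho_i$-cube $Q$, repeat the following for as long as possible. Choose a plane $g$ for which the remaining lines of $L\cap Q$ with $d(\ell,g)\le3\rho_j$ have mass at least $\mu(Q)/M$. Remove these lines, and put $g_\ell=g$ for each of them.

At most $M$ planes are chosen in each cube. Let $H_{ij}$ be the set of removed lines. The procedure is run separately, starting from $L$, for each pair $i,j$.

**Claim.** *If $(\ell,z)$ is uniformly distributed in $I$, then $\mathbb P(\ell\in H_{ij})\to0$.*

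*Proof.* Otherwise $\mathbb P(\ell\in H_{ij})\gtrsim1$ along a subsequence. In particular $M\ge1$, that is, $j\ge i+3$.

Choose $\ell'$ uniformly among the lines in the same retained bush at height $z$ as $\ell$, and in the same $\rho_i$-cube. Then $(\ell',z)$ is also uniformly distributed in $I$. We exclude two events of probability $o(1)$.

First, $\ell'$ is rarely close to $\ell$. The lines within $\rho_{i+1}$ of $\ell$ lie in $O(1)$ cubes of side $\rho_{i+1}$. By (7) and the uniformity of the bushes,
$$\mathbb P(|\ell-\ell'|\le\rho_{i+1})\lessapprox\delta^{h(\tau_{i+1})-h(\tau_i)},$$
which is a fixed positive power of $\delta$.

Second, $\ell'$ is rarely crossing a heavy slab. Call $(\ell',z)$ a *crossing* if some plane $g$ chosen in the $\rho_i$-cube of $\ell'$ satisfies
$$|\ell_2'(z)-g(\ell_1'(z),z)|\le5\rho_j\qquad\text{and}\qquad d(\ell',g)>\rho_{i+2}.$$
By (2), the crossings on any given line have length $\lesssim M\rho_j/\rho_{i+2}=\gamma$. So a crossing has probability $\lessapprox\gamma$.

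Thus, with probability $\gtrsim1$, we have $\ell\in H_{ij}$ and $|\ell-\ell'|>\rho_{i+1}$, and $(\ell',z)$ is not a crossing. Since $|\ell(z)-\ell'(z)|\le r\le\rho_j$, the first condition for a crossing holds with $g=g_\ell$. The second must therefore fail:
$$d(\ell',g_\ell)\le\rho_{i+2}.$$

Put $b=\rho_{i+2}$ and $a=2b$. Then $d(\ell,g_\ell)\le3\rho_j\le a$, and $Y(\ell',g_\ell,a,b)$ is the entire strip $|x-\ell_1'(z)|\le b$. Pigeonhole a dyadic $u\in[\rho_{i+1},1]$ with $u/2<|\ell-\ell'|\le u$. Corollary 5 now shows that $L$ has full $(a,2u)$-planks. Since $a/(2u)\le\gamma\sim\delta^\kappa$, this contradicts Proposition 6. ∎

### Step 4: the blow-up

By the Claim, the lines outside all the sets $H_{ij}$ carry most of $I$, so they have measure $\gtrapprox1$. Let $L'$ be a uniform subset of these lines with $\mu(L')\gtrapprox1$. If a $\rho$-cube $Q$ meets $L'$, then
$$\mu(Q)\ge\mu(L'\cap Q)\approx\frac{\mu(L')}{N(L',\rho)}\gtrapprox\frac1{N(L,\rho)}\approx\mu(Q).$$
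So (6) also holds for $\mu(L'\cap Q)$.

Take a $\rho_0$-cube meeting $L'$, with lower corner $\ell^0$. Choose one line of $L'$ from each of its $\rho_m$-cubes that meet $L'$, and apply the map $\ell\mapsto(\ell-\ell^0)/\rho_0$. The result is a $\Delta$-set $\Lambda$. Each of its lines represents a subset of $L'$ of mass $\approx\omega:=\delta^{f(\tau_m)}$.

*Regularity.* By (6) and (8), an occupied cube $Q$ of side $b\rho_0$, where $\Delta\le b\le1$, satisfies
$$\gamma^2(b/\Delta)^\beta\lessapprox\mu(Q)/\omega\lessapprox\gamma^{-2}(b/\Delta)^\beta.$$
This gives (R1) with a constant $\lessapprox\gamma^{-2}$.

Now let $P$ be an $(a,b)$-plank with $\Delta\le a\le b\le1$. Choose $i\le j$ with $\gamma^{i+1}<b\le\gamma^i$ and $\gamma^{j+1}<a\le\gamma^j$. The lines of $L'$ represented by $\Lambda\cap P$ lie in $O(1)$ cubes of side $\rho_i$. They also satisfy $d(\ell,g)\le a\rho_0+2\rho_m\le3\rho_j$ for a single plane $g$. None of them lies in $H_{ij}$, so the stopping rule in Step 3 gives
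$$\#(\Lambda\cap P)\lessapprox\gamma^{j-i-3}\cdot\gamma^{-2}(\gamma^i/\Delta)^\beta\le\gamma^{-10}\,\frac ab\,(b/\Delta)^\beta.$$
Since $a/b\le(a/b)^t$, this gives (R2). So $\Lambda$ is $\gamma^{-11}$-regular for small $\delta$.

*Thinness.* The affine map $(x,y,z)\mapsto(\ell^0(z)+\rho_0(x,y),z)$ preserves ratios of volumes. For $\xi\ge\Delta$ it sends $E_\xi(\Lambda)$ into $E_{\rho_0\xi}(L)$, and $\rho_0\xi\ge\delta$. Its inverse is $O(1/\rho_0)$-Lipschitz, so it multiplies the inradius of a convex body by a factor $\gtrsim\rho_0$. Hence $\Lambda$ is $(s,O(K))$-thin, and so $(s,\gamma^{-1})$-thin for small $\delta$.

Finally, $\gamma^{-11}\le\Delta^{-\eta}$ and $\Delta\to0$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

It remains to translate between lines and tubes. For a line $\ell\in[0,1)^4$, let $T_\ell$ be the $\Delta$-tube around the unit subsegment of $\ell$ that starts at height $0$. This segment covers the heights $[0,\frac12]$.

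**Lemma 7.** *If $\Lambda$ is a $K$-regular $\Delta$-set, then $\mathbb T=\{T_\ell:\ell\in\Lambda\}$ is sticky with error $O(K^2)$.*

*Proof.* Let $\rho\in[\Delta,1]$ and $\ell\in\Lambda$, and let $T_\rho$ be the $\rho$-tube with the same axis as $T_\ell$. If $|\ell'-\ell|$ is at most a small constant times $\rho$, then $T_{\ell'}\subset2T_\rho$. So (R1) gives
$$\#\mathbb T[T_\rho]\gtrsim K^{-1}(\rho/\Delta)^\beta.$$

Let $V\subset2T_\rho$ be convex and contain some tube $T_{\ell^0}$ of $\mathbb T$. Consider the sections
$$V_z=\{w\in\mathbb R^2:(\ell^0(z)+w,z)\in V\},\qquad0\le z\le\tfrac12.$$
Each contains the disc of radius $\Delta$ about $0$ and has diameter $O(\rho)$. Some $\zeta\in[\frac16,\frac13]$ has $|V_\zeta|\le6|V|$, and convexity gives $V_0\cup V_{1/2}\subset3V_\zeta$. The width $a$ and the diameter $b$ of $V_\zeta$ satisfy $\Delta\le a\le b\lesssim\rho$ and $ab\lesssim|V|$.

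If $T_{\ell'}\subset V$, then $\ell'-\ell^0$ takes values in $3V_\zeta$ at heights $0$ and $\frac12$. So all such lines $\ell'$ lie in one $(Ca,Cb)$-plank. Apply (R2), truncating $Ca$ and $Cb$ at $1$. Since $\beta\ge2t$, the number of these lines is
$$\lesssim K\Bigl(\frac{ab}{\rho^2}\Bigr)^t\Bigl(\frac b\rho\Bigr)^{\beta-2t}\Bigl(\frac\rho\Delta\Bigr)^\beta\lesssim K^2\Bigl(\frac{|V|}{|T_\rho|}\Bigr)^t\,\#\mathbb T[T_\rho].$$
Take $V=2W\cap2T_\rho$. ∎

If essentially distinct tubes are wanted, the same proof applies to a maximal $100\Delta$-separated subset of $\Lambda$.

**Lemma 8.** *Assume (S). If the conclusion of Theorem 2 holds for some $s\in(-1,2]$, then $\sigma\le1+s$. In particular, $\sigma\le1+2t$.*

*Proof.* Suppose $\varepsilon=(\sigma-1-s)/2>0$, and let $\eta_0$ be the exponent given by (S) for this $\varepsilon$. Take $\eta<\min(\eta_0/3,\varepsilon\eta_0)$, and take a $\Delta^{-\eta}$-regular, $(s,\Delta^{-\eta})$-thin set with $\Delta$ small. By Lemma 7, (S) and (1), there are scales with $R/r\ge\Delta^{-\eta_0}$ and
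$$(R/r)^{1+s+\varepsilon}\lesssim\Delta^{-\eta}(R/r)^{1+s}.$$
This is impossible for small $\Delta$.

For the last claim, let $\Delta=2^{-k}$. Let $A$ be the set of sums $\sum_{i=1}^ke_i2^{-i}$, where $e_i\in\{0,1\}$ and $e_i=0$ unless $\lfloor ti\rfloor>\lfloor t(i-1)\rfloor$. Each dyadic interval of length $b\in[\Delta,1]$ that meets $A$ contains $\sim(b/\Delta)^t$ of its points. So the vertical lines through $A\times A$ form a $(2t,O(1))$-thin set that satisfies (R1) with $\beta=2t$ and $K=O(1)$.

These lines also satisfy (R2). Within an $(a,b)$-plank there are $O((b/\Delta)^t)$ choices of $x$, and for each of them $O((a/\Delta)^t)$ choices of $y$. Thus the conclusion of Theorem 2 holds for $s=2t$. ∎

*Proof of Theorem 1.* Suppose (a) or (b) fails. We first find $s$ with $0<1+s<\sigma$ and, along a sequence $\delta\to0$, probability measures $\nu$ on $[0,1)^4$ with two properties:

- $\nu$ satisfies (F);
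- $\nu$ is carried by a set of lines whose union satisfies (1) with $K\lessapprox1$.

For the second property it suffices to treat $R/r\ge\delta^{-\eta}$, for each fixed $\eta>0$. In the remaining range the covering number is trivially $O(\delta^{-3\eta})$.

*If (a) fails,* choose $s$ with $\dim_{qA}E<1+s<\sigma$. Each unit segment in the definition of $E$ spans a height greater than $\frac12$, so it covers one of the four intervals $[\frac k4,\frac{k+1}4]$. For one such interval, the lines whose part over that interval lies in $E$ have positive measure. Restrict $\nu$ to these lines and normalize. Then stretch the interval to $[0,1]$ and halve $x$ and $y$. This changes the line parameters by a fixed invertible affine map.

An $(a,b)$-plank is a convex subset of $\mathbb R^4$ of volume $O(a^2b^2)$, so (F) holds. The covering bound follows from the definition of $\dim_{qA}$, because $r\ge\delta$ and $R/r\ge\delta^{-\eta}$ imply $r^{1-\eta}\le R$.

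*If (b) fails,* there are $\varepsilon\in(0,\sigma)$ and $\delta_k\to0$ with the following property. For each $k$, some $t$-Frostman family of $\delta_k$-tubes with error $\delta_k^{-1/k}$ has a union that fails to have upper spectrum at least $\sigma-\varepsilon$ at $(1/k,\delta_k)$. Put $1+s=\sigma-\varepsilon$, and round $\delta_k$ up to a dyadic $\delta$. This gives the covering bound.

A fixed proportion of the axes have their endpoints in the same two balls of radius $1/100$. After a rigid motion and a dilation by $2$, each of these axes contains a line in $[0,1)^4$. Let $\nu$ be the normalized counting measure on these lines, with multiplicity. For $\delta\le a\le1$, the tubes whose lines lie in a given $(a,b)$-plank are contained in a convex set of volume $O(ab)$. So (F) holds.

*Conclusion.* In both cases, the $\delta$-cubes of $\nu$-mass less than $\delta^5$ carry total mass at most $\delta$. Among the others, pigeonhole a family of cubes with comparable masses and total mass $\gtrapprox1$. Choose one of our lines from each, and call the resulting $\delta$-set $L$.

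If a chosen line lies in a given $(a,b)$-plank with $a\ge\delta$, then its whole cube lies in the corresponding $(3a,2b)$-plank. So $L$ satisfies (F). It satisfies (T) by (1).

By the last claim of Lemma 8, $s<\sigma-1\le2t$, so Theorem 2 applies. The first claim of Lemma 8 then gives $\sigma\le1+s$, a contradiction. ∎
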